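\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\tN}{\mathbf{N}}
\newcommand{\tS}{\mathbf{S}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of conciseness]{A short proof of conciseness for outer commutators of non-commutator words and on normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $w$ be an outer commutator word.
Fern\'andez-Alcober and Pintonello proved, first for lower central and derived words and later in general, that substituting non-commutator words with no common variables into $w$ produces a concise word, and that $w$ is concise on normal subgroups.
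We give a short proof of both theorems, with explicit bounds.
It rests on a property of normal subsets, expressed through homomorphisms to abelian groups, which passes from two sets $X$ and $Y$ to the set of commutators $[x,y]$ with $x\in X$ and $y\in Y$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a group word $w=w(x_1,\ldots,x_r)$ and a tuple $\tS=(S_1,\ldots,S_r)$ of subsets of a group $G$.
Following \cite{Fe-Pi1}, we put
\[
w\{\tS\}=\{w(s_1,\ldots,s_r)\mid s_i\in S_i\}
\qquad\text{and}\qquad
w(\tS)=\langle w\{\tS\}\rangle.
\]
When every $S_i$ equals $G$, these are the set of values $w\{G\}$ and the verbal subgroup $w(G)$.
The word $w$ is \emph{concise} if $w(G)$ is finite for each group $G$ in which $w\{G\}$ is finite.
It is \emph{boundedly concise} if, in addition, $|w(G)|$ is bounded in terms of $w$ and $|w\{G\}|$.

P.\ Hall's conjecture that every word is concise was disproved by Ivanov \cite{Iv}.
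It does hold for the following two classical families.
\begin{enumerate}
\item
\emph{Non-commutator words}, in which some variable has non-zero exponent sum.
This is due to Hall.
\item
\emph{Outer commutator words}.
A variable is such a word, and so is $[\alpha,\beta]$ whenever $\alpha$ and $\beta$ are outer commutator words with no variable in common.
Hall treated the lower central words $\gamma_r=[x_1,\ldots,x_r]$, and Turner-Smith \cite{TS} the derived words $\delta_k$, where $\delta_0$ is a variable and $\delta_k$ is the commutator of two copies of $\delta_{k-1}$ in different variables.
The general case is due to Wilson \cite{Wi}, and a second proof to Fern\'andez-Alcober and Morigi \cite{Fe-Mo}.
\end{enumerate}

Call words \emph{disjoint} if no variable occurs in two of them.
Delizia, Shumyatsky, Tortora and Tota \cite{DSTT} showed that the commutator of two disjoint non-commutator words is concise.
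Azevedo and Shumyatsky \cite{Az-Sh} did the same for three words, and conjectured that the result holds for any number.
Fern\'andez-Alcober and Pintonello settled the conjecture by proving the two theorems below.
They dealt with lower central and derived words in \cite{Fe-Pi1}, and with all outer commutator words in \cite{Fe-Pi2}.

\begin{thmA}
For every outer commutator word $w$ in $r$ variables and all disjoint non-commutator words $u_1,\ldots,u_r$, the word $w(u_1,\ldots,u_r)$ is boundedly concise.
This includes the words $w(x_1^{n_1},\ldots,x_r^{n_r})$ with non-zero integer exponents.
\end{thmA}

\begin{thmB}
Every outer commutator word $w$ is concise on normal subgroups.
That is, if $w$ has $r$ variables, $\tN$ is an $r$-tuple of normal subgroups of a group, and $|w\{\tN\}|\le m<\infty$, then $w(\tN)$ is finite.
Moreover, its order is bounded in terms of $m$ and $r$.
\end{thmB}

Our purpose is to give a simpler proof of these theorems.
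As in \cite{Fe-Pi1,Fe-Pi2}, both come from a statement about normal subsets (Theorem \ref{general} below), and the bounds are obtained without ultraproducts.

The earlier proofs construct a series from $w(\tN)'$ to $w(\tN)$ such that, on each factor, an auxiliary word is linear in one of its variables.
For $\delta_k$ the series has $2^k+2^{k-1}-1$ factors.
Describing it requires recursively defined extensions of words and of tuples of subgroups, and width estimates are then needed to compare the values of the auxiliary words with those of $w$.

We avoid these constructions by changing the statement that is proved by induction.
Roughly, we call a normal subset $X$ \emph{tame} if every homomorphism from $\langle X\rangle$ to an abelian group that takes boundedly many values on $X$ has an image of bounded exponent.
It is easy to see that the values of a non-commutator word form a tame set, and by Schur's theorem a finite tame set generates a finite group.
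What remains is Theorem \ref{key}: \emph{if $X$ and $Y$ are tame, then so is the set of commutators $[x,y]$ with $x\in X$ and $y\in Y$.}
No words appear in this assertion, and its proof consists of inspecting three homomorphisms.

Several ingredients come from earlier work.
With $A=\langle X\rangle$, $B=\langle Y\rangle$ and $W=[A,B]$, the three homomorphisms correspond to the factors of
\[
W'\le [W,B,A]\,W'\le [W,A]\le W,
\]
and these subgroups occur among the terms of the series in \cite[Section 3]{Fe-Pi1} and \cite[Theorem 1.1]{Fe-Pi2}.
Linearity of the commutator modulo $[W,A]$ was already exploited in \cite[Lemma 3.5]{Fe-Mo}, following Brazil, Krasilnikov and Shumyatsky \cite{BKS}.
For profinite groups, Azevedo and Shumyatsky proved their conjecture by adding one commutator at a time \cite[Theorem 1.4]{Az-Sh}.
The use of Schur's theorem is standard.
Our contribution is the induction on tameness, together with the treatment of the bottom factor by conjugation (identity \eqref{coset}), which uses nothing about $X$ and $Y$ except their normality.

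Say that a word is tame if its set of values is tame in every group, with a bound independent of the group.
The results of Section 2 show that tame words are concise and that the commutator of two disjoint tame words is tame.
Azevedo and Shumyatsky \cite{Az-Sh} suggested that concise words might have the same closure property.
This would follow from a positive answer to the next question, which we leave open.

\begin{question}
Is every concise word tame?
\end{question}

\section{\bf Preliminaries and commutators of normal subsets}

Our conventions are $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$ and $[a,b,c]=[[a,b],c]$, so that
\begin{align}
[aa',b]&=[a,b]\,[a,b,a']\,[a',b], \label{left}\\
[a,bb']&=[a,b']\,[a,b]\,[a,b,b']. \label{right}
\end{align}
We write $\N$ for the set of positive integers.
A subset of $G$ is \emph{normal} if it is invariant under conjugation in $G$.
The first lemma is well known.

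\begin{lem}
\label{generators}
If $X$ and $Y$ are normal subsets of a group $G$, then $C=\{[x,y]\mid x\in X,\ y\in Y\}$ is a normal subset of $G$, and $\langle C\rangle=[\langle X\rangle,\langle Y\rangle]$.
\end{lem}

\begin{proof}
Normality follows from $[x,y]^g=[x^g,y^g]$.
In $G/\langle C\rangle$ the images of $X$ and $Y$ commute, hence so do the subgroups they generate.
Thus $[\langle X\rangle,\langle Y\rangle]\le\langle C\rangle$, and the opposite inclusion is clear.
\end{proof}

We now define the property that carries the induction.
Abelian groups that serve as targets of homomorphisms are written additively.

\begin{defn}
Let $f\colon\N\to\N$ be a function.
A normal subset $X$ of a group $G$ is \emph{$f$-tame} if, for every $m\in\N$ and every homomorphism $\varphi$ from $\langle X\rangle$ to an abelian group,
\[
|\varphi(X)|\le m\quad\Longrightarrow\quad f(m)\,\varphi=0.
\]
\end{defn}

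The set $X$ may be infinite, and the kernel of $\varphi$ is not required to be normal in $G$.
An $f$-tame set is also $f^*$-tame if $f(m)$ divides $f^*(m)$ for all $m$.

The next two lemmas supply the tame sets that we start from and the link with conciseness.

\begin{lem}
\label{powers}
Let $S$ be a normal subset of a group and let $n\in\N$.
If $\langle s^n\rangle\subseteq S$ for all $s\in S$, then $S$ is $f$-tame for $f(m)=n\cdot m!$.
\end{lem}

\begin{proof}
Let $\varphi$ be a homomorphism from $\langle S\rangle$ to an abelian group, with $|\varphi(S)|\le m$.
For $s\in S$, the cyclic group generated by $n\varphi(s)$ lies in $\varphi(S)$, so its order is at most $m$.
Hence $n\cdot m!\,\varphi(s)=0$.
\end{proof}

\begin{lem}
\label{finite}
If $X$ is $f$-tame and $|X|\le m$, then $|\langle X\rangle|\le c(m)\,f(m)^m$, where $c(m)=(m!)^{(m!)^3+1}$.
\end{lem}

\begin{proof}
Put $H=\langle X\rangle$.
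Tameness, applied to the natural map $H\to H/H'$, shows that the exponent of $H/H'$ divides $f(m)$.
So $|H:H'|\le f(m)^m$.

The kernel of the conjugation action of $H$ on $X$ is $Z(H)$, whence $k=|H:Z(H)|\le m!$.
Schur's theorem \cite[10.1.4]{Ro} states that if the centre of a group has finite index $k$, then the derived subgroup is finite, of exponent dividing $k$.
To bound $|H'|$, note that $H$ has at most $k^2$ commutators.
The abelian group $H'\cap Z(H)$ has index at most $k$ in $H'$, so it can be generated by $k^3$ elements.
Therefore $|H'|\le k^{k^3+1}\le c(m)$.
\end{proof}

We come to the main step.

\begin{thm}
\label{key}
Let $X$ and $Y$ be normal subsets of a group $G$ that are $f_X$-tame and $f_Y$-tame, respectively.
Then $C=\{[x,y]\mid x\in X,\ y\in Y\}$ is $f$-tame for
\[
f(m)=m!\,f_Y(m^2)\,f_X(m).
\]
\end{thm}

\begin{proof}
Put $A=\langle X\rangle$, $B=\langle Y\rangle$ and $W=\langle C\rangle=[A,B]$, all of which are normal in $G$.
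Let $\varphi\colon W\to M$ be a homomorphism to an abelian group with $|\varphi(C)|\le m$, and set
\[
K=\varphi([W,A]),\qquad L=\varphi([W,B,A]).
\]
By Lemma \ref{generators}, $K$ is generated by the elements $\varphi([x,y,x'])$ and $L$ by the elements $\varphi([t,y,x])$, where $x,x'\in X$, $y\in Y$ and $t\in W$.
The following three steps together give $f(m)\,\varphi(W)=0$.

\smallskip
\noindent\emph{Step 1: $f_X(m)\,\varphi(W)\le K$.}
Fix $y\in Y$.
By \eqref{left}, the map
\[
A\longrightarrow M/K,\qquad a\longmapsto\varphi([a,y])+K
\]
is a homomorphism.
It takes at most $m$ values on $X$, so it is annihilated by $f_X(m)$.
Thus $f_X(m)\,\varphi([x,y])\in K$ for all $x\in X$ and $y\in Y$.

\smallskip
\noindent\emph{Step 2: $f_Y(m^2)\,K\le L$.}
Fix $x,x'\in X$, and define $\psi\colon W\to M$ by
\[
\psi(t)=\varphi([t,x'])=\varphi(t^{x'})-\varphi(t).
\]
This is a homomorphism that maps $[W,B]$ into $L$.
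Since $C$ is normal, $\psi$ takes at most $m^2$ values on $C$.
By \eqref{right}, the map
\[
B\longrightarrow M/L,\qquad b\longmapsto\psi([x,b])+L
\]
is a homomorphism.
It takes at most $m^2$ values on $Y$, so it is annihilated by $f_Y(m^2)$.
Thus $f_Y(m^2)\,\varphi([x,y,x'])\in L$ for all $x,x'\in X$ and $y\in Y$.

\smallskip
\noindent\emph{Step 3: $m!\,L=0$.}
Fix $x\in X$ and $y\in Y$.
The map $\theta\colon W\to M$ given by
\[
\theta(t)=\varphi([t,y,x])=\varphi(t^{yx})-\varphi(t^x)-\varphi(t^y)+\varphi(t)
\]
is a homomorphism.
For $t\in W$ put $s=[t,y]\in W$.
Then $y^t=ys^{-1}$, so $[x,y^t]=s^x\,[x,y]\,s^{-1}$.
As $\varphi(s^x)-\varphi(s)=\theta(t)$, we obtain
\begin{equation}
\label{coset}
\varphi([x,y^t])=\varphi([x,y])+\theta(t).
\end{equation}
Since $y^t\in Y$ for every $t\in W$, the set $\varphi(C)$ contains a whole coset of the subgroup $\theta(W)$.
Hence $|\theta(W)|\le m$, and $m!\,\varphi([t,y,x])=0$ for all $t\in W$, $y\in Y$ and $x\in X$.
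\end{proof}

\section{\bf Outer commutator words}

An induction on the number of variables now gives the general result.
It contains \cite[Theorem 1.2]{Fe-Pi2} and its special cases in \cite{Fe-Pi1}, where $S_i$ is assumed to contain the $n_i$th power of every element of $N_i$.

\begin{thm}
\label{general}
Let $w$ be an outer commutator word in $r$ variables, let $\tS=(S_1,\ldots,S_r)$ consist of normal subsets of a group $G$, and put $N_i=\langle S_i\rangle$ and $\tN=(N_1,\ldots,N_r)$.
Suppose that $n_1,\ldots,n_r\in\N$ satisfy $\langle s^{n_i}\rangle\subseteq S_i$ for all $i$ and all $s\in S_i$.
Then:
\begin{enumerate}
\item
The normal subset $w\{\tS\}$ generates $w(\tN)$, and it is $f_w$-tame for
\[
f_w(m)=n_1\cdots n_r\,\big((m^{2^{r-1}})!\big)^{2r-1}.
\]
\item
If $|w\{\tS\}|\le m$, then $|w(\tN)|\le c(m)\,f_w(m)^m$.
\end{enumerate}
\end{thm}

\begin{proof}
The second assertion follows from the first and Lemma \ref{finite}.
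We prove the first by induction on $r$, the case $r=1$ being Lemma \ref{powers}.

For $r>1$ write $w=[\alpha,\beta]$, where $\alpha$ and $\beta$ are disjoint outer commutator words in $q$ and $r-q$ variables.
Split $\tS$ into the corresponding tuples $\tS_\alpha$ and $\tS_\beta$, and likewise $\tN$.
By disjointness,
\[
w\{\tS\}=\big\{[x,y]\mid x\in\alpha\{\tS_\alpha\},\ y\in\beta\{\tS_\beta\}\big\},
\]
and the same holds with $\tN$ in place of $\tS$.
By induction and Lemma \ref{generators}, both $w\{\tS\}$ and $w\{\tN\}$ are normal subsets generating $[\alpha(\tN_\alpha),\beta(\tN_\beta)]$.
By induction and Theorem \ref{key}, the set $w\{\tS\}$ is tame for the function $m\mapsto m!\,f_\beta(m^2)\,f_\alpha(m)$.
This last number is the product of $n_1\cdots n_r$ and
\[
1+\big(2(r-q)-1\big)+(2q-1)=2r-1
\]
factorials of integers not exceeding $m^{2^{r-1}}$, so it divides $f_w(m)$.
\end{proof}

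Theorem B is the case $S_i=N_i$ and $n_i=1$.

\begin{cor}
If an outer commutator word $w$ in $r$ variables takes at most $m$ values on an $r$-tuple $\tN$ of normal subgroups of a group, then
\[
|w(\tN)|\le c(m)\,\big((m^{2^{r-1}})!\big)^{(2r-1)m}.
\]
\end{cor}

Finally, we obtain Theorem A in the following explicit form.

\begin{cor}
Let $v=w(u_1,\ldots,u_r)$, where $w$ is an outer commutator word in $r$ variables and $u_1,\ldots,u_r$ are disjoint non-commutator words.
Choose $n_i\in\N$ so that some variable has exponent sum $\pm n_i$ in $u_i$.
If $v$ takes at most $m$ values in a group $G$, then
\[
|v(G)|\le c(m)\,(n_1\cdots n_r)^m\,\big((m^{2^{r-1}})!\big)^{(2r-1)m}.
\]
\end{cor}

\begin{proof}
Each set $S_i=u_i\{G\}$ is normal in $G$.
It contains $g^{n_i}$ for every $g\in G$, as one sees by substituting $g^{\pm1}$ for the chosen variable of $u_i$ and $1$ for the others.
So Theorem \ref{general} applies to $\tS=(S_1,\ldots,S_r)$.
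Since the words $u_i$ are disjoint, we have $v\{G\}=w\{\tS\}$.
Hence $v(G)=w(\tS)=w(\tN)$, and the bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az-Sh}
J.\ Azevedo and P.\ Shumyatsky,
On finiteness of verbal subgroups,
arXiv:2009.10121.

\bibitem{BKS}
S.\ Brazil, A.\ Krasilnikov and P.\ Shumyatsky,
Groups with bounded verbal conjugacy classes,
\emph{J.\ Group Theory} \textbf{9} (2006), 127--137.

\bibitem{DSTT}
C.\ Delizia, P.\ Shumyatsky, A.\ Tortora and M.\ Tota,
On conciseness of some commutator words,
\emph{Arch.\ Math.\ (Basel)} \textbf{112} (2019), 27--32.

\bibitem{Fe-Mo}
G.\ A.\ Fern\'andez-Alcober and M.\ Morigi,
Outer commutator words are uniformly concise,
\emph{J.\ London Math.\ Soc.} \textbf{82} (2010), 581--595; arXiv:0911.3048.

\bibitem{Fe-Pi1}
G.\ A.\ Fern\'andez-Alcober and M.\ Pintonello,
Conciseness on normal subgroups and new concise words from lower central and derived words,
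arXiv:2304.06380.

\bibitem{Fe-Pi2}
G.\ A.\ Fern\'andez-Alcober and M.\ Pintonello,
Conciseness on normal subgroups and new concise words from outer commutator words,
arXiv:2404.00023.

\bibitem{Iv}
S.\ V.\ Ivanov,
P.\ Hall's conjecture on the finiteness of verbal subgroups,
\emph{Izv.\ Vyssh.\ Uchebn.\ Zaved.\ Mat.} \textbf{325} (1989), 60--70.

\bibitem{Ro}
D.\ J.\ S.\ Robinson,
\emph{A Course in the Theory of Groups}, 2nd edition,
Springer, New York, 1996.

\bibitem{TS}
R.\ F.\ Turner-Smith,
Finiteness conditions for verbal subgroups,
\emph{J.\ London Math.\ Soc.} \textbf{41} (1966), 166--176.

\bibitem{Wi}
J.\ C.\ R.\ Wilson,
On outer-commutator words,
\emph{Canad.\ J.\ Math.} \textbf{26} (1974), 608--620.

\end{thebibliography}

\end{document}
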